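\documentclass[a4paper]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={5.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{\bf Finitely presented groups with Reidemeister number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}
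\maketitle

\begin{abstract}
Fel'shtyn and Troitsky conjectured that a finitely generated residually finite group without the \(R_\infty\)-property is virtually solvable. We show that this fails even for finitely presented groups: we construct a finitely presented, residually finite group that is not virtually solvable and has an automorphism with a single twisted conjugacy class. We also show that every finitely presented group embeds in a finitely presented group with such an automorphism. In both cases the group can be chosen to have full Reidemeister spectrum.
\end{abstract}

\section{Introduction}
In this paper we ask how much structure is forced on a group by an automorphism with finitely many twisted conjugacy classes. The number of these classes, the Reidemeister number, comes from Nielsen fixed point theory \cite{Jia83}. For a self-map of a compact connected polyhedron it bounds the Nielsen number from above. The groups that occur in that theory are exactly the finitely presented ones.

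Finite Reidemeister numbers are the exception. Most groups that have been studied have the \(R_\infty\)-property, meaning that all of their automorphisms have infinite Reidemeister number. This is already so for low dimensional crystallographic groups, where Dekimpe, Kaiser and Tertooy \cite{DKT19} listed the exceptions up to dimension \(4\) and computed many of their Reidemeister spectra. Non-elementary hyperbolic groups have the \(R_\infty\)-property \cite{LL00}, and we refer to \cite{DLS26} for a recent overview of other classes. Fel'shtyn and Hill \cite{FH94} expected exponential growth to force the property, but Gon\c{c}alves and Wong \cite{GW03} found polycyclic counterexamples. Osin's infinite groups with two conjugacy classes \cite{Osi10} lack it too, but they are not residually finite. Fel'shtyn and Troitsky \cite{FT15} proposed a general explanation:
\begin{quote}
\emph{A finitely generated residually finite group either has the \(R_\infty\)-property or is virtually solvable.}
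\end{quote}
This conjecture is supported by the work of Jabara on automorphisms of prime order \cite{Jab08} and of Troitsky on groups of finite upper rank \cite{Tro24}. It is restated in \cite{SV26}.

We will show that the conjecture fails within the class of groups relevant to fixed point theory. \emph{There is a finitely presented, residually finite group that is not virtually solvable and has an automorphism with Reidemeister number \(1\)} (Theorem~\ref{thm:main}). Without residual finiteness there is no restriction on subgroups at all: \emph{every finitely presented group embeds in a finitely presented group having an automorphism with Reidemeister number \(1\)} (Theorem~\ref{thm:universal}).

The main difficulty is to obtain a finite presentation and residual finiteness together. Our group is built from a graded ring that is nilpotent modulo every prime \(p\), of an index tending to infinity with \(p\). Finitely many relations have to impose this for all primes at once, and we achieve this with differential operators. The group resembles those of McLain \cite{McL54}, and it is made finitely presented by a diagonal action in the manner of Baumslag \cite{Bau72} and Abels \cite{Abe79}. Deriving all Steinberg relations from short ones is an idea used by Krsti\'c and McCool \cite{KM99}. Steinberg groups of graded rings also appear, for another purpose, in \cite{Ope26}.

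Sections 2 and 3 collect what we need on Reidemeister numbers and on finite presentations. In section 4 we reduce the problem to one about a normal subgroup with abelian quotient, and we prove the embedding theorem. Section 5 contains the residually finite example. The last section sums up the results.

\section{Reidemeister numbers and spectrum}
We start by fixing our terminology. More background can be found in \cite{Jia83}.

\begin{definition}
Let \(\varphi\) be an automorphism of a group \(G\). The orbits of the action \(h\cdot g = hg\varphi(h)^{-1}\) of \(G\) on itself are the \emph{twisted conjugacy classes} of \(\varphi\), and their number is the \emph{Reidemeister number} \(R(\varphi)\). The \emph{Reidemeister spectrum} of \(G\) is \(\Spec_R(G)=\{R(\varphi)\mid\varphi\in\Aut(G)\}\). The group has the \emph{\(R_\infty\)-property} if this set is \(\{\infty\}\), and \emph{full} spectrum if it is \(\NN\cup\{\infty\}\).
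\end{definition}

Thus \(R(\varphi)=1\) precisely when the map \(g\mapsto g\varphi(g)^{-1}\) is surjective. This map is injective precisely when \(\varphi\) fixes only the identity.

\begin{lemma}\label{lem:central}
Suppose that \(G\) has a finite central series of \(\varphi\)-invariant subgroups, and that \(1-\varphi\) is surjective on each factor. Then \(R(\varphi)=1\).
\end{lemma}
\begin{proof}
Let \(Z\) be the last non-trivial term. By induction, any \(g\in G\) equals \(h\varphi(h)^{-1}z\) with \(z\in Z\). Write \(z=y\varphi(y)^{-1}\) with \(y\in Z\). Then \(g=(hy)\varphi(hy)^{-1}\).
\end{proof}

\begin{lemma}\label{lem:full}
If \(1\in\Spec_R(G)\), then \(G\times\ZZ^2\) has full Reidemeister spectrum.
\end{lemma}
\begin{proof}
The automorphism \(\psi_n=\left(\begin{smallmatrix}0&1\\1&n\end{smallmatrix}\right)\) of \(\ZZ^2\) has \(\det(1-\psi_n)=-n\). So \(R(\psi_n)=n\) for \(n\geq1\) and \(R(\psi_0)=\infty\). Now use \(R(\varphi\times\psi_n)=R(\varphi)R(\psi_n)\).
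\end{proof}

\section{Finitely presented groups}
We will use three known results on finite presentations. The first is only needed for Theorem~\ref{thm:universal}.

\begin{theorem}[see \cite{Hig61}]\label{thm:higman}
A group with a recursively enumerable presentation on countably many generators embeds in a finitely presented group.
\end{theorem}

\begin{theorem}[see {\cite[Theorem A]{BHMS13}}]\label{thm:vsp}
Let \(B_1,\dots,B_n\) be finitely presented groups, with \(n\geq2\), and let \(G\leq B_1\times\dots\times B_n\). If the projection of \(G\) to \(B_j\times B_k\) has finite index for all \(j<k\), then \(G\) is finitely presented.
\end{theorem}

Let \(Q\) be a finitely generated abelian group and \(M\) a finitely generated \(\ZZ Q\)-module. We write \(\Sigma_M\) for the set of non-zero homomorphisms \(\chi:Q\to\RR\) such that \(M\) is finitely generated over the monoid \(\{q\in Q\mid\chi(q)\geq0\}\). Note that \(\Sigma_{M\oplus M'}=\Sigma_M\cap\Sigma_{M'}\).

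\begin{theorem}[see \cite{BS80}]\label{thm:bs}
Let \(Q\) and \(M\) be as above.
\begin{enumerate}
\item If some element of \(\ZZ Q\) acts on \(M\) as the identity and \(\chi\) is positive on its support, then \(\chi\in\Sigma_M\).
\item If \(\chi\in\Sigma_M\) or \(-\chi\in\Sigma_M\) for every non-zero \(\chi\), then \(M\rtimes Q\) is finitely presented.
\end{enumerate}
\end{theorem}

Our convention for commutators is \([g,h]=ghg^{-1}h^{-1}\), so that
\begin{equation}\label{eq:comm}
[gh,k]=g[h,k]g^{-1}\,[g,k],\qquad [g,hk]=[g,h]\,h[g,k]h^{-1}.
\end{equation}

\section{A cyclotomic construction}
An automorphism that acts trivially on an infinite abelian quotient has infinite Reidemeister number. The next proposition removes this obstruction, by replacing the quotient with a lattice that carries a rotation of order \(15\).

\begin{proposition}\label{prop:cyclotomic}
Let \(B\) be a finitely presented group and \(N\) a normal subgroup with \(Q=B/N\) free abelian. Suppose that \(\theta\in\Aut(B)\) satisfies \(\theta(N)=N\), induces the identity on \(Q\), and has \(R(\theta|_N)=1\). Then there are a finitely presented group \(G\) with \(N^{15}\leq G\leq B^{15}\) and an automorphism \(\varphi\) of \(G\) with \(R(\varphi)=1\). If \(\theta|_N\) fixes only the identity, then so does \(\varphi\).
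\end{proposition}
\begin{proof}
Let \(\sigma\) be the cyclic shift of \(Q^{15}\), and let \(\Lambda\) be the kernel of \(\Phi_{15}(\sigma)\), where \(\Phi_{15}\) is the cyclotomic polynomial. Let \(G\) be the preimage of \(\Lambda\) in \(B^{15}\). The formula
\begin{equation*}
\varphi(b_1,\dots,b_{15})=(\theta(b_{15}),b_1,\dots,b_{14})
\end{equation*}
defines an automorphism of \(G\) that induces \(\sigma\) on \(\Lambda\).

Let \(\zeta\) be a primitive \(15\)th root of unity. Writing \(Q\) additively, \(\Lambda\) contains the vectors \((\Tr(\alpha\zeta^j)q)_j\) with \(\alpha\in\ZZ[\zeta]\) and \(q\in Q\). Two distinct powers of \(\zeta\) are linearly independent over \(\QQ\), because \(15\) is odd. As the trace form is non-degenerate, the projection of \(\Lambda\) to any two coordinates has finite index. So \(G\) is finitely presented by Theorem~\ref{thm:vsp}.

Since \(\Phi_{15}(1)=1\), the map \(1-\sigma\) is bijective on \(\Lambda\). Every element of \(G\) is therefore twisted conjugate to some \(n=(n_1,\dots,n_{15})\in N^{15}\). Choose \(h\in N\) with \(h\theta(h)^{-1}=n_{15}\cdots n_1\), and put \(g_j=n_j\cdots n_1\theta(h)\). Then \(g_{15}=h\), and \(g=(g_j)_j\) satisfies \(g\varphi(g)^{-1}=n\). Hence \(R(\varphi)=1\).

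Finally, a fixed point of \(\varphi\) has trivial image in \(\Lambda\), so it has the form \((h,\dots,h)\) with \(h\in N\) and \(\theta(h)=h\).
\end{proof}

As a first application we obtain an embedding theorem. Its proof uses a self-embedding of a universal group, a device familiar from the construction of acyclic groups \cite{BDM83}.

\begin{theorem}\label{thm:universal}
There is a finitely presented group that contains a copy of every finitely presented group and has an automorphism with Reidemeister number \(1\).
\end{theorem}
\begin{proof}
Enumerate all pairs consisting of a finite presentation of a group \(H\) and a word \(h\) in its generators. For each pair form \(H\times\langle z\rangle\), with \(z\) of infinite order. Amalgamate all these groups by identifying the elements \(hz\), which have infinite order, with a single element \(t\). By Theorem~\ref{thm:higman} the amalgam embeds in a finitely presented group \(U\). Let \(\theta\) be conjugation by \(t\) on \(U\). For every pair \((H,h)\) we then have an embedding \(\iota:H\to U\) with \(\iota(hgh^{-1})=\theta(\iota(g))\) for all \(g\in H\).

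Let \(U_1\) be the free product of \(U\) and a free group with one generator \(y_w\) for each word \(w\) in the generators of \(U\). Extend \(\theta\) to an automorphism \(\alpha\) of \(U_1\) by \(\alpha(y_w)=w^{-1}y_w\), so that \(w=y_w\alpha(y_w)^{-1}\). By Theorem~\ref{thm:higman}, \(U_1\rtimes_\alpha\langle h\rangle\) embeds in a finitely presented group \(H\). Let \(f:U\to U\) be the restriction of the corresponding \(\iota\). Then \(f\) is injective and commutes with \(\theta\), and every element of \(f(U)\) has the form \(y\theta(y)^{-1}\) with \(y\in U\).

The ascending HNN extension \(B=\langle U,s\mid sgs^{-1}=f(g)\rangle\) is finitely presented, and \(\theta\) extends to it by \(\theta(s)=s\). The kernel \(N\) of \(B\to\langle s\rangle\) consists of the elements \(s^{-n}f(g)s^n\). Hence \(R(\theta|_N)=1\), and Proposition~\ref{prop:cyclotomic} gives the required group.
\end{proof}

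\section{A residually finite example}
This section is devoted to our main result.

\begin{theorem}\label{thm:main}
There exist a finitely presented, residually finite group \(G\) that is not virtually solvable, and an automorphism \(\varphi\) of \(G\) such that \(g\mapsto g\varphi(g)^{-1}\) is a bijection of \(G\). In particular \(R(\varphi)=1\). The group \(G\) has a locally nilpotent normal subgroup with free abelian quotient.
\end{theorem}

The proof takes several steps. We construct a locally nilpotent graded ring \(A\) with an action of a free abelian group \(Q\), and we apply Proposition~\ref{prop:cyclotomic} to \((1+A)\rtimes Q\). The idea behind the ring is as follows. On a product of \(h\) generators, \(h+1\) consecutive shifts of a variable \(u\) are invertible. One differential operator forces \(u^p=u\) modulo every prime \(p\), so the primes up to \(h\) are invertible as well. A second differential operator forces long products to be torsion.

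In this section, congruences between indices are always modulo \(6\).

\subsection{The ring}
Let \(P=\ZZ[x,x^{-1},(1+x)^{-1}]\) and \(\Pi=P[u]\), and let \(\partial\) be differentiation with respect to \(x\). By partial fractions, the elements \(x^n\) (\(n\in\ZZ\)) and \((1+x)^{-n}\) (\(n\geq1\)) form a \(\ZZ\)-basis of \(P\).

A \emph{block} is an interval \([k,k+3]\) with \(k\in3\ZZ\). It is \emph{even} or \emph{odd} according to the parity of \(k\). To a block we attach
\begin{equation*}
(\delta,\kappa)=\begin{cases}(x\partial,\;u+k)&\text{if the block is even},\\(\partial,\;0)&\text{if the block is odd}.\end{cases}
\end{equation*}
Let \(S=\Pi\oplus\Pi D\) be the \(\Pi\)-bimodule of first order operators, in which \(Df=fD+\delta(f)\). The elements \(1,D\) form a basis on either side. We put
\begin{gather*}
C_{k,k+1}=\Pi,\qquad C_{k+1,k+2}=S,\qquad C_{k+2,k+3}=\Pi,\\
C_{k,k+2}=S/D\Pi,\qquad C_{k+1,k+3}=S/\Pi(D-\kappa),\\
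\widetilde C_{k,k+3}=S/\bigl(D\Pi+\Pi(D-\kappa)\bigr)\cong\Pi/(\delta+\kappa)\Pi .
\end{gather*}
The last isomorphism is induced by \(f+gD\mapsto f+\kappa g\). The first five of these are free \(\ZZ[u]\)-modules.

For an even block we set \(C_{k,k+3}=\widetilde C_{k,k+3}\). Thus
\begin{equation}\label{eq:even}
C_{k,k+3}\cong P,\quad\text{with \(u\) acting as \(-x\partial-k\)}.
\end{equation}
For an odd block, \(\widetilde C_{k,k+3}=\ZZ[u]\otimes P/\partial P\). Our basis of \(P\) shows that \(P/\partial P\) is the direct sum of a free abelian group on \(x^{-1}\) and \((1+x)^{-1}\) and of three copies of \(\ZZ/n\) for each \(n\geq1\). We let \(C_{k,k+3}\) be the quotient of \(\widetilde C_{k,k+3}\) by the \(\ZZ[u]\)-span of \(x^{-1}\) and \((1+x)^{-1}\). Thus
\begin{equation}\label{eq:odd}
C_{k,k+3}\cong\ZZ[u]\otimes\bigoplus_{n\geq1}(\ZZ/n)^3 .
\end{equation}
For \(i<r<j\) in one block, the bimodule structure of \(S\) induces products \(C_{ir}\times C_{rj}\to C_{ij}\). They are associative, \(\ZZ[u]\)-bilinear and balanced over \(\Pi\).

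For arbitrary integers \(i<j\), cut \([i,j]\) at the multiples of \(3\), and let \(C_{ij}\) be the tensor product over \(\ZZ[u]\) of the modules belonging to the pieces. Define
\begin{equation*}
R_{ij}=\ZZ\Bigl[\frac1{210},\,u,\,\frac1{u+i},\,\frac1{u+i+1},\dots,\frac1{u+j}\Bigr],\qquad A_{ij}=R_{ij}\otimes_{\ZZ[u]}C_{ij}.
\end{equation*}
We call \(j-i\) the \emph{height} of \(A_{ij}\). There are associative products \(A_{ir}\times A_{rj}\to A_{ij}\): multiply the coefficients, concatenate the tensors and, if \(3\nmid r\), multiply the two factors that meet at \(r\). The substitution \(u\mapsto u+6\) gives isomorphisms \(\tau:A_{ij}\to A_{i+6,j+6}\) that respect these products.

\begin{definition}
Identify \(A_{ij}\) with \(A_{i+6,j+6}\) by means of \(\tau\). Then \(A\) is the ring without identity
\begin{equation*}
A=\bigoplus_{0\leq i\leq5,\ j>i}A_{ij},
\end{equation*}
in which \(A_{ij}A_{kl}=0\) unless \(j\equiv k\). We write \(A_h\) for its part of height \(h\), and \(M_r=A_{r,r+1}\).
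\end{definition}

In an odd block, each \(C_{ij}\) has the form \(\ZZ[u]\otimes C^0_{ij}\), where \(C^0_{ij}\) is defined with \(P\) in place of \(\Pi\). Choose finitely generated subgroups of the three groups \(C^0_{r,r+1}\), the same in all odd blocks, and replace each \(C^0_{ij}\) by the subgroup spanned by their products. Leaving the even blocks unchanged and repeating the construction, we get a ring \(A'\), which we call an \emph{approximation}. The ring \(A\) is the direct limit of its approximations.

Unmarked tensor products are taken over \(\ZZ\). A \emph{short relation} in \(M_i\otimes\dots\otimes M_{j-1}\) is an element
\begin{equation*}
a_i\otimes\dots\otimes a_{r-1}\otimes\rho\otimes a_s\otimes\dots\otimes a_{j-1},
\end{equation*}
where the \emph{length} \(s-r\) is \(2\) or \(3\), and \(\rho\) lies in the kernel of \(M_r\otimes\dots\otimes M_{s-1}\to A_{rs}\). Its \emph{interior points} are the integers strictly between \(r\) and \(s\).

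\begin{lemma}\label{lem:short}
The multiplication map \(M_i\otimes\dots\otimes M_{j-1}\to A_{ij}\) is surjective, and its kernel is spanned by short relations. The same holds in every approximation.

For the ring \(A\) and \(j-i=3\), the quotient by the relations of length \(2\) is already \(A_{ij}\), unless \([i,j]\) is an odd block. In that case it is \(R_{ij}\otimes_{\ZZ[u]}\widetilde C_{ij}\).
\end{lemma}
\begin{proof}
Relations of length \(2\) turn the tensor product into one over \(\ZZ[u]\), and \(R_{ij}\) is the tensor product over \(\ZZ[u]\) of the rings \(R_{r,r+1}\). By right exactness, the remaining relations come from the separate pieces of \([i,j]\), which have length at most \(3\). Over a block, the relations of length \(2\) first reduce \(\Pi\otimes S\otimes\Pi\) to \(S\), and then kill \(D\Pi\) and \(\Pi(D-\kappa)\).
\end{proof}

\begin{lemma}\label{lem:divisible}
Multiplication by a prime \(p\leq h\) is bijective on \(A_h\), and on \(A'_h\) for every approximation \(A'\). Every approximation is nilpotent.
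\end{lemma}
\begin{proof}
For \(h\leq7\) the first claim holds because \(210\) is inverted. Let \(h=j-i\geq8\). Then \([i,j]\) contains an even block and an odd block.

Let \(C\cong P\) be the tensor factor \eqref{eq:even} belonging to the even block. On \(P/pP\) the operator \((x\partial)^p-x\partial\) is a derivation that kills \(x\), so it is zero. Hence \((u^p-u)C\subseteq pC\). The polynomial \(g=(u+i)\cdots(u+i+p-1)\) is congruent to \(u^p-u\) modulo \(p\). Since \(C\) is torsion-free, \(g\) acts on \(C\) as \(p\) times a \(\ZZ[u]\)-linear endomorphism. The same then holds on \(A_{ij}\) and \(A'_{ij}\). But \(g\) is a unit of \(R_{ij}\), so \(p\) acts bijectively.

In an approximation, the factor belonging to the odd block is killed by some integer \(n\geq1\), by \eqref{eq:odd}. If \(h\geq\max(8,n)\), then multiplication by \(n\) on \(A'_h\) is both zero and bijective, so \(A'_h=0\).
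\end{proof}

\subsection{The group}
By Lemma~\ref{lem:divisible} the ring \(A\) is locally nilpotent. So \(N=1+A\) is a locally nilpotent group. We define two kinds of ring automorphisms of \(A\).
\begin{itemize}
\item For \(0\leq r\leq5\), let \(T_r\leq R_{r,r+1}^\times\) be generated by \(2,3,5,7,u+r\) and \(u+r+1\). An element \(g\in T_r\) multiplies \(A_{ij}\) by the product of the \(\tau^s(g)\) with \(i\leq r+6s<j\).
\item For \(r\in\{1,2,4,5\}\), let \(X_r\) be a copy of \(\langle x,1+x\rangle\leq P^\times\). The group \(A_{ij}\) is a left \(P\)-module if \(i\equiv r\), and a right \(P\)-module if \(j\equiv r\). An element \(f\in X_r\) multiplies \(A_{ij}\) on the left by \(f\) if \(i\equiv r\), and on the right by \(f^{-1}\) if \(j\equiv r\). This respects the products because they are balanced.
\end{itemize}
These actions commute. Let \(Q\cong\ZZ^{44}\) be the direct product of the ten groups \(T_r\) and \(X_r\), and put
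\begin{equation*}
B=N\rtimes Q.
\end{equation*}
Let \(\theta\) be conjugation by the product of the six elements \((u+r+1)/(u+r)\in T_r\). It acts on \(A_{ij}\) as multiplication by \((u+j)/(u+i)\).

\begin{proposition}\label{prop:lang}
We have \(R(\theta|_N)=1\), and \(\theta|_N\) fixes only the identity.
\end{proposition}
\begin{proof}
The same formula defines \(\theta\) on every approximation. On \(A_{ij}\) and \(A'_{ij}\), the map \(1-\theta\) is multiplication by \(-(j-i)/(u+i)\), which is bijective by Lemma~\ref{lem:divisible}. So \(\theta\) fixes no non-zero element of \(A\). Lemma~\ref{lem:central}, applied to the filtration by height, shows that \(\theta\) has Reidemeister number \(1\) on \(1+A'\). Every element of \(N\) is in the image of such a group.
\end{proof}

\begin{proposition}\label{prop:nonsolvable}
The group \(N\) is not virtually solvable.
\end{proposition}
\begin{proof}
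Let \(n\geq1\) and let \(p>6n+1\) be prime. View \(\FF_p\) as a \(\ZZ[u]\)-module with \(u\) acting as \(1\). Every module \(C_{k,k+3}\) of a block maps onto \(\FF_p\). For odd blocks this follows from \eqref{eq:odd}. For even blocks it holds because \(x\partial\) is diagonalisable on \(P/pP\) and has every element of \(\FF_p\) as an eigenvalue. We can therefore choose \(\ZZ[u]\)-linear surjections \(\lambda_s:A_{6s,6s+6}\to\FF_p\) for \(0\leq s<n\).

Put \(\lambda_{st}=\lambda_s\otimes\dots\otimes\lambda_{t-1}:A_{6s,6t}\to\FF_p\), and consider the subring \(A^\circ=\bigoplus_{h\geq1}A_{0,6h}\). Send \(a\in A_{0,6h}\) to the matrix, indexed by \(0,\dots,n\), whose \((s,s+h)\)-entries are \(\lambda_{s,s+h}(\tau^sa)\) and whose other entries vanish. This is a ring homomorphism, so it gives a homomorphism from \(1+A^\circ\) to the unitriangular group \(\UT_{n+1}(\FF_p)\).

Multiplying \(a\in A_{0,6}\) by a polynomial \(g(u)\) multiplies the \((s,s+1)\)-entry by \(g(1+6s)\). The numbers \(1+6s\) are distinct modulo \(p\). Hence the image contains the standard generators of \(\UT_{n+1}(\FF_p)\), and the homomorphism is onto.

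Suppose \(N\) has a solvable subgroup of finite index \(m\). If also \(p>m\), then its intersection with \(1+A^\circ\) still maps onto the \(p\)-group \(\UT_{n+1}(\FF_p)\). The derived length of this group tends to infinity with \(n\), a contradiction.
\end{proof}

\subsection{Residual finiteness}
We first consider the additive groups \(A_{ij}\).

\begin{lemma}\label{lem:reduced}
For every non-zero \(a\in A_{ij}\) there is an integer \(m\geq1\) with \(a\notin mA_{ij}\).
\end{lemma}
\begin{proof}
If \([i,j]\) contains an odd block, then by \eqref{eq:odd} \(A_{ij}\) is a direct sum of groups of finite exponent, and the claim is clear. Otherwise \([i,j]\) contains at most one block. Then \(A_{ij}\) is a direct sum of copies of \(R_{ij}\), or of copies of \(R_{ij}\otimes_{\ZZ[u]}P\) with \(u\) acting as in \eqref{eq:even}. It suffices to show that homomorphisms to groups \(\ZZ[1/n]\) separate the points of these two groups.

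As a \(\ZZ[u]\)-module, \(P=\bigoplus_{n\in\ZZ}\ZZ x^n\oplus V\), where \(V\) has the basis \(v_n=(1+x)^{-n}\), \(n\geq1\). Each \(R_{ij}\otimes_{\ZZ[u]}\ZZ x^n\) is zero or a finitely generated subring of \(\QQ\). Moreover \((x\partial+n)v_n=nv_{n+1}\). So \(v_{n+1}\mapsto\binom{n-u-k}{n}\) identifies \(V\) with a \(\ZZ[u]\)-submodule of \(\QQ[u]\) consisting of integer-valued polynomials. Thus \(R_{ij}\) and \(R_{ij}\otimes_{\ZZ[u]}V\) lie in \(\QQ(u)\), and evaluation at large integers provides the required homomorphisms.
\end{proof}

We will use the following standard consequence of Krull's intersection theorem. If \(M\) is a finitely generated module over a finitely generated commutative ring, then \(\bigcap IM=0\), where \(I\) runs over the ideals of finite index.

\begin{proposition}\label{prop:rf}
The group \(B\) is residually finite.
\end{proposition}
\begin{proof}
Let \(0\neq a\in A_{ij}\). We will find a \(Q\)-invariant ideal \(J\) of finite index in \(A\) that is the sum of its components \(J\cap A_{kl}\) and does not contain \(a\). This suffices, because \(B/(1+J)\) is finitely generated and virtually abelian.

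Choose \(m\) as in Lemma~\ref{lem:reduced}, and let \(P_m=\ZZ[x^{\pm m},(1+x)^{\pm m}]\). The ring \(P\) is a finitely generated \(P_m\)-module, and \(\partial P_m\subseteq mP\). So the left and right actions of \(P_m\) on \(S/mS\) agree. Let \(\widetilde A_{ij}\) be defined like \(A_{ij}\), but with \(\widetilde C\) in place of \(C\) for full blocks. Modulo \(m\), each piece of \([i,j]\) then contributes a finitely generated \(P_m[u]\)-module, and the products inside a piece are \(P_m\)-bilinear. Hence \(\widetilde A_{ij}/m\widetilde A_{ij}\) is a finitely generated module over the ring
\begin{equation*}
\Omega=R_{ij}\otimes P_m\otimes\dots\otimes P_m,
\end{equation*}
with one factor \(P_m\) for each piece.

To pass from \(\widetilde A_{ij}\) to \(A_{ij}\), consider the \(P_m\)-module \(H=P/(\partial P+mP)\). Let \(F\cong(\ZZ/m)^2\) be its subgroup generated by \(x^{-1}\) and \((1+x)^{-1}\). Choose an ideal \(I_0\) of finite index in \(P_m\) with \(m\in I_0\) and \(F\cap I_0H=0\). As \(F\) is an injective \(\ZZ/m\)-module, there is an additive retraction \(\pi:H\to F\) that vanishes on \(I_0H\). Then \(1-\pi\) induces a section \(H/F\to H\), which sends the image of \(IH\) into \(IH\) for every ideal \(I\subseteq I_0\). Applying it in each odd block contained in \([i,j]\), we get an \(R_{ij}\)-linear section
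\begin{equation*}
\sigma:A_{ij}/mA_{ij}\to\widetilde A_{ij}/m\widetilde A_{ij}.
\end{equation*}
In particular \(\sigma(a)\neq0\). Choose an ideal \(\Omega_0\) of finite index in \(\Omega\), containing \(m\), such that \(\sigma(a)\notin\Omega_0(\widetilde A_{ij}/m\widetilde A_{ij})\).

Now take an ideal \(I\subseteq I_0\) of finite index in \(P_m\), containing \(m\), all of whose copies in \(\Omega\) lie in \(\Omega_0\). Take ideals \(K_r\) of finite index in \(R_{r,r+1}\) such that \(K_{r+6}=\tau K_r\) for all \(r\), and \(K_r\subseteq\Omega_0\) for \(i\leq r<j\). Let \(J\) be the ideal of \(A\) generated by the subgroups \(IM_r+K_rM_r\) and by all \(A_h\) with \(h>j-i\). These subgroups are \(Q\)-invariant. The ring \(A/J\) is nilpotent and is generated by finitely many finite additive subgroups, so it is finite. Finally, \(\sigma\) maps the image of \(J\cap A_{ij}\) into \(\Omega_0(\widetilde A_{ij}/m\widetilde A_{ij})\). Therefore \(a\notin J\).
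\end{proof}

\subsection{A presentation of \(N\)}
A \emph{root} is a pair \((i,j)\) with \(i<j\) and \(i\not\equiv j\), taken up to simultaneous shifts by \(6\). A \emph{cut} of this root is an integer \(k\) with \(i<k<j\) and \(k\not\equiv i,j\). A root of height \(2\) has one cut and a root of height \(3\) has two. Every higher root has at least three pairwise incongruent cuts.

\begin{definition}
The group \(\St(A)\) has a generator \(e_{ij}(a)\) for each root \((i,j)\) and each \(a\in A_{ij}\), and the relations
\begin{align}
e_{ij}(a)e_{ij}(b)&=e_{ij}(a+b),\tag{R1}\\
[e_{ij}(a),e_{kl}(b)]&=1&&\text{if \(j\not\equiv k\) and \(l\not\equiv i\)},\tag{R2}\\
[e_{ij}(a),e_{jl}(b)]&=e_{il}(ab)&&\text{if \(l\not\equiv i\)}.\tag{R3}
\end{align}
Two roots as in (R2) are called \emph{unlinked}. We write \(E_{ij}=e_{ij}(A_{ij})\), and we omit the indices of \(e\) when they are clear.
\end{definition}

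The same definition applies to the approximations and to their truncations in height. By (R3) and Lemma~\ref{lem:short}, all these groups are generated by the subgroups \(E_{r,r+1}\). The assignment \(e_{ij}(a)\mapsto1+a\) respects the relations.

\begin{proposition}\label{prop:steinberg}
The homomorphism \(\St(A)\to N\) is an isomorphism.
\end{proposition}

No relation is imposed on a commutator \([e_{ij}(a),e_{jl}(b)]\) with \(l\equiv i\). We call it a \emph{symbol} of height \(l-i\), and we call it \emph{wide} if \(j\not\equiv i\pm1\). The following lemma gives a first hold on these elements.

\begin{lemma}\label{lem:nilpotent}
For every approximation \(A'\), the group \(\St(A')\) is nilpotent.
\end{lemma}
\begin{proof}
Let \(\Gamma_h\) be the group \(\St\) of the quotient of \(A'\) by its part of height greater than \(h\). Then \(\Gamma_0=1\), and \(\Gamma_h=\St(A')\) for large \(h\). We show by induction that \(\Gamma_h\) is nilpotent.

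Let \(c=[e_{ij}(a),e_{jl}(b)]\) be a symbol of height at least \(h\), and let \(k\not\equiv i,j\). Consider the roots that start in the residue class of \(i\) or \(j\) and end in that of \(k\). They are pairwise unlinked, so \(e\) defines a homomorphism on the sum of their components. By (R2) and (R3), conjugation by \(e(a)\) and \(e(b)\) corresponds to left multiplication by \(1+a\) and \(1+b\) on this sum. All terms of \([1+a,1+b]-1\) have height at least \(h\), so \(c\) acts trivially. The same argument applies to the roots from \(k\) to \(i\) or \(j\). Together with (R2), this shows that \(c\) centralises \(E_{rs}\) unless \(\{r,s\}\equiv\{i,j\}\). Hence the wide symbols of height at least \(h\) generate a central subgroup \(Z\).

Suppose \(c\) is not wide. After inverting it we may assume that \(j\equiv i+1\). The root \((j,l)\) then has the cut \(k=j+2\), so \(b\) is a sum of products \(b_1b_2\) with \(b_1\in A'_{jk}\) and \(b_2\in A'_{kl}\). We have
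\begin{equation*}
e(a)\,e(b_1b_2)\,e(a)^{-1}=[\,e(ab_1)e(b_1),\;e(-b_2a)e(b_2)\,].
\end{equation*}
The commutators \([e(ab_1),e(b_2)]\) and \([e(b_1),e(-b_2a)]\) are wide symbols of the same height as \(c\). Also \([e(ab_1),e(-b_2a)]=e(-ab_1b_2a)=1\). By these facts and (R2), the elements \(e(ab_1)\) and \(e(-b_2a)\) commute modulo \(Z\) with all four factors. So the right-hand side equals \(e(b_1b_2)\) modulo \(Z\), and \(c\in Z\).

It follows that the generators of height \(h\) are central modulo \(Z\). Killing them as well leaves a quotient of \(\Gamma_{h-1}\), which completes the induction.
\end{proof}

The remaining step is a calculation in a Lie ring. For Steinberg Lie algebras the analogous kernel is a cyclic homology group \cite{KL82}. Here it vanishes, because \(u\) does not return to its value when we go around a cyclic word.

\begin{proof}[Proof of Proposition~\ref{prop:steinberg}]
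Both groups are direct limits over the approximations, so it suffices to show that \(\St(A')\to1+A'\) is an isomorphism. In this proof \(M_r\) means \(A'_{r,r+1}\).

Let \(L=\bigoplus L_h\) be the Lie ring of the lower central series of \(\St(A')\). By (R3), \(e_{ij}(a)\) lies in the \((j-i)\)th term of that series. Taking classes gives additive maps \(\xi:A'_h\to L_h\) for \(6\nmid h\). Our homomorphism induces a homomorphism of Lie rings \(L\to A'\) with \(\xi(a)\mapsto a\). By Lemma~\ref{lem:nilpotent}, it is enough to show that \(L_h\to A'_h\) is bijective for every \(h\).

\medskip
\noindent\textbf{Case 1: \(6\nmid h\).} It suffices to show that \(L_h=\xi(A'_h)\), which is clear for \(h=1\). By (R2) and (R3),
\begin{equation}\label{eq:bracket}
[\xi(a),\xi(b)]=\xi(ab-ba)
\end{equation}
whenever none of the heights of \(a\), \(b\) and \(ab\) is divisible by \(6\). Since \(L_h=[L_1,L_{h-1}]\), the claim follows by induction unless \(h\equiv1\). In that case \(L_{h-2}=[\xi(A'_2),\xi(A'_{h-4})]\), and the Jacobi identity gives
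\begin{equation*}
L_{h-1}=[\xi(A'_3),\xi(A'_{h-4})]+[\xi(A'_2),\xi(A'_{h-3})].
\end{equation*}
Bracketing with \(L_1\) and using the Jacobi identity again, we only meet brackets covered by \eqref{eq:bracket}.

\medskip
\noindent\textbf{Case 2: \(6\mid h\).} Let \(W=M_0\otimes\dots\otimes M_{h-1}\). We read a tensor \(w=a_0\otimes\dots\otimes a_{h-1}\) cyclically, with indices in \(\ZZ/h\). Define additive maps \(p_r:W\to A'_{r,r+h}\) and \(c_r:W\to L_h\) by
\begin{equation*}
p_r(w)=a_r\cdots a_{r+h-1},\qquad c_r(w)=[\xi(a_r),\xi(a_{r+1}\cdots a_{r+h-1})].
\end{equation*}
By Case 1 and (R2), the images of the \(c_r\) span \(L_h\). The image of \(c_r(w)\) in \(A'\) is \(p_r(w)-p_{r+1}(w)\). The Jacobi identity gives
\begin{equation}\label{eq:jacobi}
c_{r-1}(w)+c_r(w)=[\xi(a_{r-1}a_r),\xi(a_{r+1}\cdots a_{r+h-2})].
\end{equation}

Let \(u_r\) be the endomorphism of \(W\) that multiplies the factor \(M_r\) by \(u+r\). By the definition of \(\tau\), it depends only on \(r\) modulo \(h\). Put \(\beta_r=u_r-u_{r-1}-1\), so that
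\begin{equation}\label{eq:holonomy}
\sum_{r\in\ZZ/h}\beta_r=-h.
\end{equation}
Products are \(\ZZ[u]\)-bilinear. So a map on \(W\) in which \(a_{r-1}\) is multiplied by \(a_r\) vanishes on \(\beta_rW\). This applies to \(p_s\) for \(s\neq r\), to \(c_s\) for \(s\neq r-1,r\), and to the map \eqref{eq:jacobi}. We may therefore define
\begin{equation*}
d_r=c_r\beta_r=-c_{r-1}\beta_r,
\end{equation*}
and \eqref{eq:holonomy} gives \(-hc_r=c_r\beta_r+c_r\beta_{r+1}=d_r-d_{r+1}\). The primes dividing \(h\) are at most \(h-1\), so \(hA'_{h-1}=A'_{h-1}\) by Lemma~\ref{lem:divisible}. Hence \(c_r(W)=hc_r(W)\), and the images of the \(d_r\) also span \(L_h\).

We claim that \(d_r\) factors through \(p_r\). Identify \(W\) with \(M_r\otimes\dots\otimes M_{r+h-1}\) and let \(\rho\) be a short relation in it. Then \(\beta_r\rho\) is a sum of short relations with the same interior points. These points cannot include both \(r+1\) and \(r+h-1\). If they miss \(r+1\), then \(c_r\) kills \(\beta_r\rho\). If they miss \(r+h-1\), then \(c_{r-1}\) does. The claim now follows from Lemma~\ref{lem:short}.

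The resulting maps \(A'_{r,r+h}\to L_h\) depend only on \(r\) modulo \(6\), as one sees by rotating \(w\). Together they form a surjection \(A'_h\to L_h\). The image of \(d_r(w)\) in \(A'\) is
\begin{equation*}
p_r(\beta_rw)-p_{r+1}(\beta_rw)=p_r(\beta_rw)=-h\,p_r(w),
\end{equation*}
again by \eqref{eq:holonomy}. So the composition \(A'_h\to L_h\to A'_h\) is multiplication by \(-h\), which is bijective by Lemma~\ref{lem:divisible}. Therefore \(L_h\to A'_h\) is bijective.
\end{proof}

\subsection{A finite presentation of \(B\)}
We first treat the roots of height at most \(2\), and then show that their relations imply almost all the others.

The ring \(R_{r,r+1}\) is additively spanned by \(T_r\), and \(P\) is additively spanned by \(\langle x,1+x\rangle\). So the modules \(M_0,M_1,M_2\) are finitely generated over the following subgroups of \(Q\):
\begin{center}
\begin{tabular}{c|c|c}
\(M_0\)&\(M_1\)&\(M_2\)\\\hline
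\(T_0\times X_1\)&each of \(T_1\times X_1\) and \(T_1\times X_2\)&\(T_2\times X_2\)
\end{tabular}
\end{center}
The same holds with all indices increased by \(3\). In particular:
\begin{itemize}
\item[(\(*\))] Of any two consecutive modules \(M_r\) and \(M_{r+1}\), one is finitely generated over a subgroup of \(Q\) that acts trivially on the other.
\end{itemize}
It follows that \(M_r\otimes M_{r+1}\) and its quotient \(A_{r,r+2}\) are finitely generated \(\ZZ Q\)-modules.

\begin{lemma}\label{lem:tame}
Let \((i,j)\) and \((k,l)\) be unlinked roots of height at most \(2\), possibly equal. Then \(A_{ij}\rtimes Q\) and \((A_{ij}\oplus A_{kl})\rtimes Q\) are finitely presented.
\end{lemma}
\begin{proof}
Let \(\chi:Q\to\RR\) be non-zero, and choose a factor \(T_r\) or \(X_r\) on which it is non-zero. If this factor acts trivially on a module \(M\), then both \(\chi\) and \(-\chi\) lie in \(\Sigma_M\), by Theorem~\ref{thm:bs}(1).

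On each of our two modules, \(T_r\) acts either trivially or through an \(R_{r,r+1}\)-module structure. Likewise \(f\in X_r\) acts trivially, or as \(f\), or as \(f^{-1}\), through a \(P\)-module structure. Since the roots are unlinked, \(f\) and \(f^{-1}\) do not both occur. So wherever the chosen factor acts non-trivially, its generators satisfy the same equations. Replacing the generators by their inverses if necessary, these equations are \(q'=1+q\) for two of the generators and, in the case of \(T_r\), also \(q_p=p\) for the other four.

If \(\chi(q_p)\neq0\), then \(pq_p^{-1}\) acts as the identity and one of \(\pm\chi\) is positive on its support. Otherwise the numbers \(0,\chi(q),\chi(q')\) are not all equal, so after a choice of sign one of them is strictly the smallest. Dividing the equation \(q'=1+q\) by the corresponding term again expresses the identity by group elements on which the character is positive. In either case, one of \(\pm\chi\) lies in \(\Sigma_{A_{ij}}\cap\Sigma_{A_{kl}}\). Now apply Theorem~\ref{thm:bs}(2).
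\end{proof}

\begin{lemma}\label{lem:base}
Let \(\Gamma\) be generated by \(Q\) and the \(e_{ij}(a)\) with \(j-i\leq2\), subject to the following relations:
\begin{enumerate}
\item the relations of \(Q\), and \(q\,e_{ij}(a)\,q^{-1}=e_{ij}(q\cdot a)\) for \(q\in Q\);
\item all instances of \textup{(R1)--(R3)} that involve only these generators;
\item \([e_{34}(f),e_{46}(1)]=1\) for \(f=x^{-1}\) and \(f=(1+x)^{-1}\).
\end{enumerate}
Then \(\Gamma\) is finitely presented.
\end{lemma}
\begin{proof}
The first family and (R1) define the amalgam over \(Q\) of twelve groups \(A_{ij}\rtimes Q\). By Lemma~\ref{lem:tame} this amalgam is finitely presented, and for each pair of unlinked roots finitely many relations imply (R2).

It remains to consider (R3) for \(a\in M_r\) and \(b\in M_{r+1}\). By (\(*\)) and symmetry, we may assume that a finite set \(Y'\) generates \(M_{r+1}\) over a subgroup \(Q'\) that acts trivially on \(M_r\). Let \(Y\) be a finite set generating \(M_r\) over \(Q\), and impose (R3) for \((a,b)\in Y\times Y'\). By (R2), \(E_{r,r+2}\) centralises \(E_{r,r+1}\) and \(E_{r+1,r+2}\). So by \eqref{eq:comm}, if one of \(a,b\) is fixed, the values of the other for which (R3) holds form a subgroup. Conjugating by \(Q'\), we obtain (R3) on \(Y\times M_{r+1}\). Conjugating by \(Q\), we then obtain it on \(M_r\times M_{r+1}\).
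\end{proof}

\begin{proposition}\label{prop:fp}
The natural homomorphism \(\Gamma\to\St(A)\rtimes Q\) is an isomorphism. Hence \(B\) is finitely presented.
\end{proposition}
\begin{proof}
By induction on \(h\), we construct homomorphisms \(e_{ij}:A_{ij}\to\Gamma\) for the roots of height at most \(h\), satisfying all instances of (R2) and (R3) among these roots. For \(h=2\) they are given. Let \((i,j)\) be a root of height \(h\geq3\).

\medskip
\noindent\textbf{Step 1.} For a tuple \(w=(a_i,\dots,a_{j-1})\) with \(a_r\in M_r\) and a cut \(k\), put
\begin{equation*}
y_k(w)=[e_{ik}(a_i\cdots a_{k-1}),\,e_{kj}(a_k\cdots a_{j-1})].
\end{equation*}
We show that this does not depend on \(k\). Let \(k<l\) be incongruent cuts, and let \(\alpha\in E_{ik}\), \(\beta\in E_{kl}\) and \(\gamma\in E_{lj}\) correspond to the three parts of \(w\). By induction \([\alpha,\gamma]=1\), and \([\beta,\gamma]\in E_{kj}\) commutes with \(\gamma\) and with \([\alpha,\beta]\in E_{il}\). So \eqref{eq:comm} gives
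\begin{equation*}
\alpha[\beta,\gamma]\alpha^{-1}=[[\alpha,\beta]\beta,\gamma]=[\beta,\gamma]\,[[\alpha,\beta],\gamma].
\end{equation*}
The last two factors commute, whence \([\alpha,[\beta,\gamma]]=[[\alpha,\beta],\gamma]\). This says that \(y_k(w)=y_l(w)\). Two congruent cuts are both incongruent to a third one, so all cuts give the same element \(y(w)\).

\medskip
\noindent\textbf{Step 2.} Given a cut \(k\), choose a cut \(l\not\equiv k\). Each of the roots \((i,l),(l,j)\) is unlinked from each of \((i,k),(k,j)\). Thus \(y(w)=y_l(w)\) centralises \(E_{ik}\) and \(E_{kj}\). It follows that \(\langle E_{ik},E_{kj}\rangle\) is nilpotent of class at most \(2\), and that \(y\) extends to a homomorphism
\begin{equation*}
M_i\otimes\dots\otimes M_{j-1}\to\Gamma
\end{equation*}
which factors through \(A_{ik}\otimes A_{kj}\) for every cut \(k\).

This homomorphism kills a short relation as soon as some cut is not an interior point of it. Such a cut exists, except when \(h=3\) and the relation has length \(3\). By Lemma~\ref{lem:short}, the only case left is the odd block \([3,6]\), where we must kill the \(R_{36}\)-span of \(x^{-1}\) and \((1+x)^{-1}\). These two elements are killed by the third family of relations of \(\Gamma\). So are their translates under \(T_3\times T_4\times T_5\), since \(y\) is equivariant, and those translates span the required submodule. Hence \(y\) induces a homomorphism \(e_{ij}:A_{ij}\to\Gamma\), which satisfies (R3) for every cut.

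\medskip
\noindent\textbf{Step 3.} Having done this for all roots of height \(h\), we prove (R2) for unlinked roots \((i,j)\) and \((k,l)\) of height at most \(h\), by induction on the sum of the heights. We may assume that \(j-i\geq l-k\) and \(j-i\geq3\).

Suppose \((i,j)\) has a cut \(m\not\equiv k,l\). Then \((i,m)\) and \((m,j)\) are unlinked from \((k,l)\), and \(E_{ij}=[E_{im},E_{mj}]\), so we are done. If there is no such cut, then \(j-i=3\) and \(\{k,l\}\equiv\{i+1,i+2\}\). As \(l-k\leq3\), this forces \((k,l)=(i+1,i+2)\). The group \(E_{ij}\) is generated by the commutators \([\alpha,\gamma]\) with \(\alpha\in E_{i,i+2}\) and \(\gamma\in E_{i+2,i+3}\). Conjugation by an element of \(E_{kl}\) fixes \(\alpha\) and multiplies \(\gamma\) by an element of \(E_{i+1,i+3}\). That element commutes with both \(\alpha\) and \(\gamma\), so \([\alpha,\gamma]\) is fixed.

\medskip
This completes the induction and gives a homomorphism \(\St(A)\to\Gamma\). It is \(Q\)-equivariant on the generators of height \(1\), so it extends to \(\St(A)\rtimes Q\). On generators it is inverse to the natural homomorphism. The last assertion follows from Lemma~\ref{lem:base} and Proposition~\ref{prop:steinberg}.
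\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:lang} and~\ref{prop:fp}, we may apply Proposition~\ref{prop:cyclotomic} to \(B\), \(N\) and \(\theta\). We obtain a finitely presented group \(G\) and an automorphism \(\varphi\) with \(R(\varphi)=1\) that fixes only the identity. So \(g\mapsto g\varphi(g)^{-1}\) is a bijection. As a subgroup of \(B^{15}\), the group \(G\) is residually finite by Proposition~\ref{prop:rf}. It contains \(N\), so it is not virtually solvable by Proposition~\ref{prop:nonsolvable}. Finally, \(N^{15}\) is locally nilpotent and \(G/N^{15}\) is free abelian.
\end{proof}

\section{Conclusion}
Combining Theorems~\ref{thm:universal} and~\ref{thm:main} with Lemma~\ref{lem:full}, we can state our results in terms of spectra.

\begin{corollary}
There is a finitely presented, residually finite group with full Reidemeister spectrum that is not virtually solvable. Moreover, every finitely presented group embeds in a finitely presented group with full Reidemeister spectrum.
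\end{corollary}

In particular, the conjecture of Fel'shtyn and Troitsky is false, even for fundamental groups of closed manifolds. The group of Theorem~\ref{thm:main} is elementary amenable, and the group of Theorem~\ref{thm:universal} is not residually finite. Our results therefore do not address the weaker form of the conjecture, which concerns non-amenable residually finite groups \cite{FT15,SV26}.

\end{document}
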